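\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\WBP}{\mathcal{WBP}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[A $T^{\ast}T1$ theorem on weighted Sobolev spaces]{A $T^{\ast}T1$ theorem for smooth
Calder\'{o}n-Zygmund operators on weighted Sobolev spaces with one doubling measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two weight inequality for smooth fractional Calder\'{o}n-Zygmund operators $T$
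between $L^{2}$ Sobolev spaces of any order $s>0$. The source measure is doubling and the target
measure is \emph{arbitrary}. Given the classical $A_{2}^{\alpha}$ condition, we show that $T$ is
bounded if and only if it is weakly bounded and $T^{\ast}$ satisfies a cube testing condition
generated by one finite dimensional space: the polynomials together with \emph{their images under}
$T$. If both measures are doubling and the kernel is Stein elliptic, the $A_{2}^{\alpha}$ hypothesis
can be dropped. Negative orders follow by duality.

The images of the polynomials cannot be left out. For each $0<s<\frac12$ we show that the usual $T1$
theorem is false for the Hilbert transform, already for weights with values in $[1,2]$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The two weight $T1$ conjecture predicts that a singular integral is bounded once a Muckenhoupt
condition holds and the operator and its adjoint are bounded on indicators of cubes. On $L^{2}$ this
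was proved for the Hilbert transform in \cite{LaSaShUr}, \cite{Lac} and \cite{Hyt}, building on
\cite{NTV}, and recently for the vector Riesz transform by Li, Shen, Volberg and Wick
\cite{LiShVoWi}. General smooth kernels with doubling weights were studied by Sawyer \cite{Saw} and
by Alexis, Sawyer and Uriarte-Tuero \cite{AlSaUr}. The latter paper is our starting point. We keep
its class of operators, and ask what becomes of the conjecture on the rest of the Sobolev scale.

\begin{problem}
Let $\sigma$ and $\omega$ be locally finite positive Borel measures on $\R^{n}$, let $T$ be a smooth
$\alpha$-fractional Calder\'{o}n-Zygmund operator, and let $s\neq0$. Find testing conditions that
are equivalent to
\begin{equation}\label{strong}
\Vert T_{\sigma}f\Vert_{W^{s}(\omega)}\leq\mathfrak{N}\,\Vert f\Vert_{W^{s}(\sigma)},
\qquad f\in L^{2}(\sigma).
\end{equation}
\end{problem}

The inequality of order $-s$ for $T$ is understood as the inequality of order $s$ for $T^{\ast}$
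with the measures interchanged. So we fix $s>0$ from now on.

We use the norms given by local polynomial approximation. Let $\Pol_{m}$ be the space of polynomials
of degree less than $m$, and put $k=\lfloor s\rfloor+1$. Fix a top scale
$L\in2^{\mathbb{Z}}\cup\{\infty\}$, and call a cube \emph{admissible} if its side length is a power
of $2$ not exceeding $L$. For admissible $J$, define an operator $D_{J}^{\mu}$ on $L^{2}(3J,\mu)$ as
follows. If $\ell(J)<L$, it is the orthogonal projection onto the orthogonal complement of
$\Pol_{k}$. If $\ell(J)=L$, it is the identity. With $\D_{0}$ the set of admissible cubes in the
standard dyadic grid, put
\begin{equation}\label{def norm}
\Vert f\Vert_{W^{s}(\mu)}^{2}\equiv\sum_{J\in\D_{0}}\ell(J)^{-2s}
\Vert D_{J}^{\mu}f\Vert_{L^{2}(\mu)}^{2}.
\end{equation}
This is the homogeneous Sobolev seminorm when $L=\infty$, and the inhomogeneous norm when
$L<\infty$. In the second case we consider only the part of the kernel where $|x-y|<L$, since larger
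scales belong to the $L^{2}$ theory. As usual $T$ is smoothly truncated, see Subsection
\ref{sub kernels}.

Two of our conditions are familiar. A \emph{bump on} $Q$ is a function $\varphi\in C^{k}(\R^{n})$
supported in $\overline{Q}$ with $|\nabla^{i}\varphi|\leq\ell(Q)^{-i}$ for $0\leq i\leq k$. The
Muckenhoupt and weak boundedness constants are
\begin{equation}\label{A2 and WBP}
A_{2}^{\alpha}\equiv\sup_{\ell(Q)\leq L}\frac{|Q|_{\sigma}|Q|_{\omega}}{\ell(Q)^{2(n-\alpha)}},
\qquad
\WBP\equiv\sup_{Q\text{ admissible}}\ \sup_{\varphi\text{ bump on }Q}
\frac{\Vert D_{Q}^{\omega}T_{\sigma}\varphi\Vert_{L^{2}(\omega)}}{\sqrt{|Q|_{\sigma}}}.
\end{equation}
For the third condition, let $\D(Q)$ consist of an admissible cube $Q$ and all its dyadic
descendants. The part of the Sobolev inner product that lives below $Q$ is
\[
\E_{Q}(u,v)\equiv\sum_{J\in\D(Q)}w_{J}(u,v),\qquad
w_{J}(u,v)\equiv\ell(J)^{-2s}\langle D_{J}^{\omega}u,D_{J}^{\omega}v\rangle_{\omega}.
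\]
We write $\E_{Q}(u)=\E_{Q}(u,u)$ and $w_{J}(u)=w_{J}(u,u)$. For a large integer $\kappa$, consider
the finite dimensional space
\[
V\equiv\Pol_{\kappa}+T_{\sigma}(\Pol_{\kappa}),
\]
which is the same for all cubes. The \emph{$T^{\ast}T1$ testing constant} $\mathfrak{T}$ is the best
constant in
\begin{equation}\label{test}
|\E_{Q}(T_{\sigma}f,u)|\leq\mathfrak{T}\,\Vert f\Vert_{W^{s}(\sigma)}\sqrt{\E_{Q}(u)},
\end{equation}
taken over admissible $Q$, $u\in V$, and $f\in C^{k}$ supported in $\overline{Q}$. Thus we test
$T^{\ast}$, locally, on the functionals $\E_{Q}(\cdot,u)$. If $u$ is a polynomial, this is an
analogue of dual polynomial testing. If $u=T_{\sigma}1$, then $T^{\ast}$ is tested on a localized
derivative of order $2s$ of $T_{\sigma}1$, which explains the name.

There is also a version of (\ref{test}) with no supremum over $f$. In Section \ref{sec atoms} we fix
one explicit function $\eta$ on the unit cube, with rescalings $\eta_{I}$. Let $\mathfrak{C}$ be the
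best constant in the Carleson condition
\begin{equation}\label{Carleson}
\sum_{I\in\D(Q)}\frac{\ell(I)^{2s}}{|I|_{\sigma}}\,\E_{I}(T_{\sigma}\eta_{I},u)^{2}
\leq\mathfrak{C}^{2}\,\E_{Q}(u),\qquad Q\text{ admissible},\ u\in V.
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
Let $s>0$ and $0\leq\alpha<n$. Suppose $\sigma$ is a doubling measure and $\omega$ is any locally
finite positive Borel measure on $\R^{n}$. There is $\kappa$, depending only on $n$, $s$ and the
doubling constant of $\sigma$, such that every operator $T$ whose kernel satisfies (\ref{kernel})
below obeys
\begin{align}
\WBP+\mathfrak{T}\ \lesssim\ \mathfrak{N}\ &\lesssim\ \WBP+\mathfrak{T}+\sqrt{A_{2}^{\alpha}},
\label{first line}\\
\mathfrak{N}+\sqrt{A_{2}^{\alpha}}\ &\approx\ \WBP+\mathfrak{C}+\sqrt{A_{2}^{\alpha}}.
\label{second line}
\end{align}
These estimates hold for each truncation of $T$. The implied constants do not depend on $\omega$,
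on $L$, or on the truncation.
\end{theorem}

No regularity of the kernel in its second variable is needed here. For the pairs of measures and
the operators considered in \cite{AlSaUr}, the characterization is unconditional.

\begin{corollary}\label{doubling}
Suppose in addition that $\omega$ is doubling, and that the kernel satisfies the Stein ellipticity
and gradient conditions (\ref{elliptic}). Then, taking the supremum of each constant over the
truncations,
\[
\mathfrak{N}\approx\WBP+\mathfrak{T}\approx\WBP+\mathfrak{C}.
\]
\end{corollary}

\begin{remark}
We do not treat $s=0$ or exponents $p\neq2$. For $s>0$ we do not remove the doubling hypothesis on
$\sigma$, and for $s<0$ it is $\omega$ that must be doubling. When the other measure is not
doubling, $A_{2}^{\alpha}<\infty$ is a hypothesis, and we do not claim it is necessary.
\end{remark}

\subsection{Failure of the $T1$ theorem}

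It is natural to ask whether $T_{\sigma}(\Pol_{\kappa})$ can be removed from $V$, or whether
(\ref{test}) can be traded for the two usual testing conditions. Neither is possible.

\begin{theorem}\label{failure}
Let $n=1$, $L=\infty$ and $0<s<\frac12$, and let $T$ be the Hilbert transform. There is a weight
$1\leq w\leq2$ such that (\ref{strong}) fails for $d\sigma=w\,dx$ and $d\omega=dx$, although the
following hold uniformly in the truncation.
\begin{enumerate}
\item If $Q$ is an interval and $\varphi=\one_{Q}\psi$ with $|\psi|\leq1$ and
$|\psi^{\prime}|\leq|Q|^{-1}$ on $Q$, then
\[
\Vert T_{\sigma}\varphi\Vert_{W^{s}(\omega)}\lesssim|Q|^{\frac12-s}\quad\text{and}\quad
|\langle T_{\omega}^{\ast}\varphi,f\rangle_{\sigma}|\lesssim|Q|^{\frac12+s}\Vert f\Vert_{W^{s}(\sigma)},
\quad f\in L^{2}(\sigma).
\]
\item Inequality (\ref{test}) holds for all $u\in\Pol_{\kappa}$.
\end{enumerate}
\end{theorem}

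The norms of $\one_{Q}$ in $W^{\pm s}$ are comparable to $|Q|^{\frac12\mp s}$, so the case $\psi=1$
of (1) is global cube testing in both directions.

\subsection{Earlier work}

For Lebesgue measure, Lemari\'{e} \cite{Lem} proved Besov bounds for singular integrals with $T1=0$.
The case $T1\neq0$ was studied by M. Meyer \cite{Mey} and Youssfi \cite{You}, whose criteria ask for
the boundedness of a paraproduct. That conditions on single cubes can be weaker than capacitary
conditions is classical in the theory of multipliers, see Stegenga \cite{Steg} and Maz'ya and
Shaposhnikova \cite{MaSh}. Theorem \ref{failure} is an adaptation of this phenomenon. The remedy of
testing the adjoint instead is due, for positive operators, to Kerman and Sawyer \cite{KeSa}, and its
form on trees to Arcozzi, Rochberg and Sawyer \cite{ArRoSa}.

The closest two weight work is that of Sawyer and Wick \cite{SaWi}, where a characterization by cube
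testing is stated for two doubling measures and small $s$. As we understand that statement, it is
incompatible with Theorem \ref{failure}. Nothing below depends on \cite{SaWi}.

Our proof reduces (\ref{strong}) to a Hardy inequality on a tree with values in $V$. That inequality
is the dual of the matrix Carleson embedding theorem of Culiuc and Treil \cite{CuTr}, a result also
used in the $L^{2}$ theory of \cite{LiShVoWi}. High order Taylor expansions are played off against
doubling as in \cite{Saw} and \cite{AlSaUr}. The main obstacle is that the Hardy operator is not
positive, so one cannot pass between smooth and dyadic models by domination. We avoid the passage
altogether by using atoms that are smooth on $\R^{n}$ and yet equal to a \emph{single} polynomial on
their supporting cube. No corona decomposition or good cubes are needed.

\section{Preliminaries}

Functions and kernels are real-valued. Cubes are half open with sides parallel to the axes, and
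$|Q|_{\mu}=\mu(Q)$. A \emph{grid} is a translate $\D=\D_{0}+\tau$, so every admissible cube lies in
some grid.

Fix $\theta$ with $|2Q|_{\sigma}\leq2^{\theta}|Q|_{\sigma}$ for all cubes $Q$. We use two standard
consequences. The first is reverse doubling: there are numbers $\gamma_{m}\rightarrow0$, depending
only on $n$ and $\theta$, such that
\begin{equation}\label{reverse}
|Q^{\prime}|_{\sigma}\leq\gamma_{m}|Q|_{\sigma}\qquad\text{if }Q^{\prime}\subset3Q\text{ and }
\ell(Q^{\prime})=2^{-m}\ell(Q).
\end{equation}
The second is that for fixed $\lambda\geq1$,
\begin{equation}\label{Remez}
\sup_{\lambda Q}|P|\lesssim|Q|_{\sigma}^{-1/2}\Vert P\Vert_{L^{2}(Q,\sigma)},\qquad P\in\Pol_{k}.
\end{equation}
This holds because $|P|\geq\frac12\sup_{Q}|P|$ on a subcube of $Q$ of proportional size. The
parameters in the proof are
\begin{equation}\label{parameters}
M=n+k,\qquad\kappa=\text{the least integer greater than }2nM+k+\theta.
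\end{equation}

\subsection{Fractional singular integrals and their truncations}\label{sub kernels}

We assume that $K(x,y)$ is Borel measurable, is $C^{\kappa}$ in $x$ for $x\neq y$, and satisfies
\begin{equation}\label{kernel}
|\nabla_{x}^{i}K(x,y)|\leq C_{CZ}|x-y|^{\alpha-n-i},\qquad0\leq i\leq\kappa.
\end{equation}
Fix a smooth function $\chi$ that equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. A
\emph{truncation} of $T$ is an operator
\[
T_{\sigma}f(x)=\int\Big[\chi\Big(\frac{|x-y|}{\delta}\Big)-\chi\Big(\frac{|x-y|}{R}\Big)\Big]
K(x,y)f(y)\,d\sigma(y),\qquad0<\delta<R<\infty,\ R\leq L.
\]
We say that (\ref{strong}) holds for $T$ if it holds uniformly for these truncations. The truncated
kernels satisfy (\ref{kernel}) uniformly, and vanish for $|x-y|\geq L$. Also
$T_{\sigma}f\in C^{\kappa}$ for every $f\in L_{\operatorname{loc}}^{1}(\sigma)$, so $V$ is well
defined. One truncation is fixed throughout the proof of Theorem \ref{main}.

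Only in Corollary \ref{doubling} do we assume further that, for some unit vector $\mathbf{u}_{0}$
and some $c>0$,
\begin{equation}\label{elliptic}
|K(x,x+t\mathbf{u}_{0})|\geq c|t|^{\alpha-n}\ \ (t\neq0),\qquad
|\nabla_{y}K(x,y)|\leq C_{CZ}|x-y|^{\alpha-n-1}.
\end{equation}

\subsection{Weighted Sobolev norms}

Put $\osc_{\mu}(f,Q)=\inf_{P\in\Pol_{k}}\Vert f-P\Vert_{L^{2}(Q,\mu)}$. For any measure $\mu$, any
two grids $\D,\D^{\prime}$ and fixed $\lambda\geq1$,
\begin{equation}\label{grids}
L^{-2s}\Vert f\Vert_{L^{2}(\mu)}^{2}+\sum_{I\in\D^{\prime}}\ell(I)^{-2s}\osc_{\mu}(f,\lambda I)^{2}
\lesssim\sum_{J\in\D}\ell(J)^{-2s}\Vert D_{J}^{\mu}f\Vert_{L^{2}(\mu)}^{2},
\end{equation}
where the first term is absent if $L=\infty$. Indeed, that term is bounded by the terms with
$\ell(J)=L$. Now take $2^{h}\geq\lambda$. If $2^{h}\ell(I)\leq L$, then $\lambda I\subset3J$, where
$J\in\D$ has side $2^{h}\ell(I)$ and contains the center of $I$, and each $J$ occurs boundedly often.
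The remaining $h$ levels are controlled by the first term. In particular, replacing $\D_{0}$ in
(\ref{def norm}) by any other grid gives a uniformly equivalent norm.

By Taylor's formula,
\begin{equation}\label{Taylor}
\Vert D_{J}^{\mu}u\Vert_{L^{2}(\mu)}\lesssim\ell(J)^{k}\sup_{3J}|\nabla^{k}u|\,\sqrt{|3J|_{\mu}},
\qquad\ell(J)<L.
\end{equation}
Since $k>s$, it follows that $\E_{Q}(u)<\infty$ for all $u\in C^{k}$, and so for all $u\in V$.

Sums over scales will be handled by the following case of Young's inequality, valid since $0<s<k$:
\begin{equation}\label{Young}
\sum_{i}2^{-2is}\Big(\sum_{j\geq i}2^{-k(j-i)}\varepsilon_{j}+\sum_{j<i}(i-j)\varepsilon_{j}\Big)^{2}
\lesssim\sum_{j}2^{-2js}\varepsilon_{j}^{2}.
\end{equation}

From here on we write $D_{J}=D_{J}^{\omega}$ and $\Vert\cdot\Vert_{\omega}=\Vert\cdot\Vert_{L^{2}(\omega)}$,
and we put
\[
\B\equiv\WBP+\sqrt{A_{2}^{\alpha}}.
\]
In proving upper bounds involving $\B$ we may assume it is finite.

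\subsection{Averages and Poisson integrals}

By the doubling of $\sigma$, the Muckenhoupt bound extends, up to a constant, to cubes of side at
most a fixed multiple of $L$. For $r>0$ define
\[
\mathrm{A}_{r}F(x)\equiv r^{\alpha-n}\int_{|x-y|\leq\min(r,4\sqrt{n}L)}|F|\,d\sigma,\qquad
\mathrm{P}_{r}F\equiv\sum_{m\geq0}2^{-m}\mathrm{A}_{2^{m}r}F.
\]
If $Q$ has side $\rho=\min(r,L)$, then
$\int_{Q}(\mathrm{A}_{r}F)^{2}d\omega\leq\rho^{2(\alpha-n)}|Q|_{\omega}|CQ|_{\sigma}\int_{CQ}F^{2}d\sigma$
by Cauchy-Schwarz. Summing over a tiling by such cubes gives
\begin{equation}\label{average}
\Vert\mathrm{A}_{r}F\Vert_{\omega}+\Vert\mathrm{P}_{r}F\Vert_{\omega}
\lesssim\sqrt{A_{2}^{\alpha}}\,\Vert F\Vert_{L^{2}(\sigma)},\qquad r>0.
\end{equation}

\begin{lemma}\label{far lemma}
Let $I$ be admissible, and let $J\in\D(I)$ with $\ell(J)=2^{-m}\ell(I)$. If $F$ vanishes on $5I$, then
\[
\Vert D_{J}T_{\sigma}F\Vert_{\omega}\lesssim2^{-mk}\Vert\one_{3J}\mathrm{P}_{\ell(I)}F\Vert_{\omega}.
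\]
\end{lemma}

\begin{proof}
If $\ell(I)=L$, then $T_{\sigma}F=0$ on $3I$. Otherwise let $x,x^{\prime}\in3I$ and $y\notin5I$. Then
$\ell(I)\leq|x-y|\leq4\sqrt{n}|x^{\prime}-y|$. Hence (\ref{kernel}) gives
$\ell(I)^{k}|\nabla^{k}T_{\sigma}F(x^{\prime})|\lesssim\mathrm{P}_{\ell(I)}F(x)$, and we apply
(\ref{Taylor}).
\end{proof}

\subsection{The Weak Boundedness Lemma}

The constant $\WBP$ controls $T_{\sigma}\varphi$ only modulo polynomials. A dimension count recovers
the polynomial part, however degenerate $\omega$ may be.

\begin{lemma}[Weak Boundedness Lemma]\label{WB lemma}
If $\varphi$ is a bump on any cube $Q$ with $\ell(Q)\leq7L$, then
\[
\Vert\one_{3Q}T_{\sigma}\varphi\Vert_{\omega}\lesssim\B\sqrt{|Q|_{\sigma}}.
\]
\end{lemma}

\begin{proof}
Let $X$ be the supremum of $\Vert\one_{3Q}T_{\sigma}\varphi\Vert_{\omega}/\sqrt{|Q|_{\sigma}}$ over
admissible $Q$ and bumps $\varphi$ on $Q$. It is finite by (\ref{average}), because the truncated
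operator is dominated by a finite sum of averages.

Fix such $Q$ and $\varphi$, and an integer $m\geq1$. A smooth partition of unity gives
$\varphi=\sum_{i}\varphi_{i}$, with $O(2^{mn})$ terms supported in $\overline{Q}$. Each $\varphi_{i}$
is $C$ times a bump on a cube $Q_{i}\subset3Q$ of side $2^{-m}\ell(Q)$, with $C$ independent of $m$.
The indices fall into $6^{n}$ classes, within each of which the cubes $3Q_{i}$ are disjoint.

Put $g_{i}=\one_{3Q\cap3Q_{i}}T_{\sigma}\varphi_{i}$. The size bound on the kernel gives
\begin{equation}\label{outside}
\Vert\one_{3Q}T_{\sigma}\varphi_{i}-g_{i}\Vert_{\omega}
\lesssim(2^{-m}\ell(Q))^{\alpha-n}|Q|_{\sigma}\sqrt{|3Q|_{\omega}}
\leq C_{m}\sqrt{A_{2}^{\alpha}|Q|_{\sigma}}.
\end{equation}
Since $\varphi_{i}$ is also $C_{m}$ times a bump on $Q$, it follows that
$\Vert D_{Q}g_{i}\Vert_{\omega}\leq Y$, where $Y\equiv C_{m}\B\sqrt{|Q|_{\sigma}}$.

The operator $\Pi=\mathrm{Id}-D_{Q}$ is an orthogonal projection of rank at most $\dim\Pol_{k}$. If
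$\Vert g_{i}\Vert_{\omega}>2Y$, then $\Vert\Pi g_{i}\Vert_{\omega}^{2}\geq\frac34\Vert g_{i}\Vert_{\omega}^{2}$.
The functions $g_{i}$ in one class are orthogonal, and $\sum\Vert\Pi e_{i}\Vert^{2}\leq\operatorname{rank}\Pi$
for any orthonormal system $\{e_{i}\}$. So each class contains at most $2\dim\Pol_{k}$ such indices.
For these we use $\Vert g_{i}\Vert_{\omega}\lesssim X\sqrt{|Q_{i}|_{\sigma}}$ and (\ref{reverse}).
Altogether
\[
X\leq C_{m}^{\prime}\B+C\sqrt{\gamma_{m}}\,X,
\]
with $C$ independent of $m$. Taking $m$ large gives $X\lesssim\B$.

For a general cube $Q$, split $\varphi$ in the same way into boundedly many pieces on admissible
cubes of side comparable to $\ell(Q)$. Then use the bound for $X$ and the estimate in
(\ref{outside}).
\end{proof}

\section{The atomic decomposition}\label{sec atoms}

There is a unique $q\in\Pol_{k}$ such that the function
\[
\eta(x)\equiv\one_{[0,1)^{n}}(x)\,q(x)\prod_{i=1}^{n}x_{i}^{M}(1-x_{i})^{M}
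\]
satisfies $\int\eta P\,dx=P(0)$ for all $P\in\Pol_{k}$. This is the Riesz representation theorem in
$\Pol_{k}$. The function $\eta$ is $C^{M-1}$ on $\R^{n}$, and its derivatives of order $M-1$ are
Lipschitz.

For $I=x_{I}+[0,\ell(I))^{n}$ put $\eta_{I}(x)=\eta\big(\frac{x-x_{I}}{\ell(I)}\big)$. Then $\eta_{I}$
is a fixed multiple of a bump on $I$. On $I$ it coincides with a polynomial $p_{I}$ of degree less
than $2nM+k$.

An \emph{atomic sum} in a grid $\D$ is a function $f=\sum_{I\in\D}a_{I}\eta_{I}$ that involves only
finitely many side lengths, and for which
\[
\Vert a\Vert^{2}\equiv\sum_{I\in\D}\ell(I)^{-2s}|I|_{\sigma}\,a_{I}^{2}<\infty.
\]
For such a sum we write
\[
f_{j}\equiv\sum_{\ell(I)=2^{j}}a_{I}\eta_{I},\qquad
\varepsilon_{j}^{2}\equiv\sum_{\ell(I)=2^{j}}a_{I}^{2}|I|_{\sigma},\qquad
a_{I}^{\ast}\equiv\max\{|a_{I^{\prime}}|:I^{\prime}\subset7I,\ \ell(I^{\prime})=\ell(I)\}.
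\]
Thus $\Vert a\Vert^{2}=\sum_{j}2^{-2js}\varepsilon_{j}^{2}$, and by doubling,
\begin{equation}\label{level}
\Vert f_{j}\Vert_{L^{2}(\sigma)}^{2}+\sum_{\ell(I)=2^{j}}(a_{I}^{\ast})^{2}|I|_{\sigma}
\lesssim\varepsilon_{j}^{2}.
\end{equation}

The next two lemmas are in the spirit of Frazier and Jawerth \cite{FrJa}. What matters for us is
that the single profile $\eta$ suffices once we average over grids.

\begin{lemma}\label{synthesis}
Every atomic sum satisfies $\Vert f\Vert_{W^{s}(\sigma)}\lesssim\Vert a\Vert$. Every bump $\varphi$
on an admissible cube $Q$ satisfies
$\Vert\varphi\Vert_{W^{s}(\sigma)}\lesssim\ell(Q)^{-s}\sqrt{|Q|_{\sigma}}$.
\end{lemma}

\begin{proof}
Compute the norm in the grid $\D$. The quantity
$\big(\sum_{\ell(J)=2^{i}}\Vert D_{J}^{\sigma}f_{j}\Vert_{L^{2}(\sigma)}^{2}\big)^{1/2}$ is
$O(\varepsilon_{j})$ for $i\geq j$ by (\ref{level}). It is $O(2^{-k(j-i)}\varepsilon_{j})$ for $i<j$
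by (\ref{Taylor}) and (\ref{level}). Now apply (\ref{Young}). The same argument applies to a single
bump.
\end{proof}

\begin{lemma}\label{analysis}
Let $f\in L^{2}(\sigma)$ with $\Vert f\Vert_{W^{s}(\sigma)}<\infty$. There are functions $S_{j}$,
converging to $f$ in $L^{2}(\sigma)$ as $j\rightarrow-\infty$, with the following property. Whenever
$j_{0}<j_{1}$ and $2^{j_{1}}\leq L$,
\[
S_{j_{0}}=\mathbb{E}_{\tau}\sum_{\substack{I\in\D_{0}+\tau\\2^{j_{0}}<\ell(I)\leq2^{j_{1}}}}a_{I}^{\tau}\eta_{I},
\qquad
\mathbb{E}_{\tau}\Vert a^{\tau}\Vert^{2}\lesssim\Vert f\Vert_{W^{s}(\sigma)}^{2}
+2^{-2j_{1}s}\Vert f\Vert_{L^{2}(\sigma)}^{2}.
\]
Here $\mathbb{E}_{\tau}$ is the average over $\tau\in[0,2^{j_{1}})^{n}$, and the sums are locally
bounded uniformly in $\tau$.
\end{lemma}

\begin{proof}
Let $\eta_{j}(x)=2^{-jn}\eta(2^{-j}x)$, so that $\eta_{j}\ast P=P$ for $P\in\Pol_{k}$. Let $c_{j}$ be
the function which, on each $I\in\D_{0}$ of side $2^{j}$, is the best $L^{2}(I,\sigma)$ approximation
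to $f$ from $\Pol_{k}$. Define
\[
S_{j}=\eta_{j}\ast\eta_{j+1}\ast c_{j},\qquad
b_{j}=\eta_{j-1}\ast c_{j-1}-\eta_{j+1}\ast c_{j}\ \ (j<j_{1}),\qquad
b_{j_{1}}=\eta_{j_{1}-1}\ast c_{j_{1}-1}.
\]
Convolution is commutative, so $S_{j-1}-S_{j}=\eta_{j}\ast b_{j}$ for $j<j_{1}$, and
$S_{j_{1}-1}=\eta_{j_{1}}\ast b_{j_{1}}$. Hence $S_{j_{0}}=\sum_{j_{0}<j\leq j_{1}}\eta_{j}\ast b_{j}$.
This is the asserted average, with $a_{I}^{\tau}=b_{j}(x_{I})$ when $\ell(I)=2^{j}$. Moreover,
\begin{equation}\label{expect}
\mathbb{E}_{\tau}\sum_{\substack{I\in\D_{0}+\tau\\\ell(I)=2^{j}}}(a_{I}^{\tau})^{2}|I|_{\sigma}
=2^{-jn}\int b_{j}(z)^{2}\,\big|z+[0,2^{j})^{n}\big|_{\sigma}\,dz
\lesssim\sum_{\substack{I\in\D_{0}\\\ell(I)=2^{j}}}|I|_{\sigma}\sup_{I}b_{j}^{2}.
\end{equation}

Fix $I\in\D_{0}$ of side $2^{j}$. Let $P\in\Pol_{k}$ be the best approximation to $f$ on $7I$, and put
$o_{I}=|I|_{\sigma}^{-1/2}\osc_{\sigma}(f,7I)$. By (\ref{Remez}) and doubling,
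$|c_{j}-P|+|c_{j-1}-P|\lesssim o_{I}$ on $7I$. The convolutions reproduce $P$, so on $I$ we have
\[
|b_{j}|\lesssim o_{I}\ \ (j<j_{1}),\qquad|S_{j}-P|\lesssim o_{I}.
\]
When $j=j_{1}$, (\ref{Remez}) gives $|b_{j_{1}}|\lesssim|I|_{\sigma}^{-1/2}\Vert f\Vert_{L^{2}(3I,\sigma)}$
on $I$. The bound for $\mathbb{E}_{\tau}\Vert a^{\tau}\Vert^{2}$ now follows from (\ref{expect}) and
(\ref{grids}). Finally,
\[
\Vert f-S_{j}\Vert_{L^{2}(\sigma)}^{2}\lesssim\sum_{\ell(I)=2^{j}}\osc_{\sigma}(f,7I)^{2}
\lesssim2^{2js}\Vert f\Vert_{W^{s}(\sigma)}^{2}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Reduction of the proof to a Hardy form}

For admissible $I$, let $q_{I}\in\Pol_{\kappa}$ be the Taylor polynomial of
$T_{\sigma}(\one_{(7I)^{c}}p_{I})$ at the center of $I$, and set
\[
v_{I}\equiv T_{\sigma}p_{I}-q_{I}\in V.
\]
We show that, up to a bounded error, a cube $J$ sees only the atoms on its ancestors $I$, and sees
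each of them as the element $v_{I}$ of $V$.

\begin{proposition}\label{reduction}
For every atomic sum $f=\sum a_{I}\eta_{I}$ in a grid $\D$,
\begin{align}
\sum_{J\in\D}w_{J}\Big(T_{\sigma}f-\sum_{I\supset J}a_{I}T_{\sigma}\eta_{I}\Big)
&\lesssim\B^{2}\Vert a\Vert^{2},\label{red 1}\\
\sum_{J\in\D}w_{J}\Big(\sum_{I\supset J}a_{I}(T_{\sigma}\eta_{I}-v_{I})\Big)
&\lesssim\B^{2}\Vert a\Vert^{2}.\label{red 2}
\end{align}
\end{proposition}

Here $I\supset J$ includes $I=J$. Suppose $\ell(J)=2^{i}$. If $j<i$, we call $T_{\sigma}f_{j}$ a
\emph{fine} term. If $j\geq i$, let $I$ be the ancestor of $J$ of side $2^{j}$, and split
$T_{\sigma}f_{j}$ according to the following diagram.
\[
\fbox{$\begin{array}{ccccc}
T_{\sigma}f_{j}&&&&\\
\downarrow&&&&\\
a_{I}T_{\sigma}\eta_{I}&+&
\underset{\text{neighbour}}{T_{\sigma}\big(\one_{7I}(f_{j}-a_{I}\eta_{I})\big)}&+&
\underset{\text{far}}{T_{\sigma}\big(\one_{(7I)^{c}}f_{j}\big)}\\
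\downarrow&&&&\\
\underset{\text{Hardy}}{a_{I}v_{I}}&+&
\underset{\text{neighbour}}{T_{\sigma}\big(\one_{7I}a_{I}(\eta_{I}-p_{I})\big)}&-&
\underset{\text{Taylor}}{a_{I}\big(T_{\sigma}(\one_{(7I)^{c}}p_{I})-q_{I}\big)}
\end{array}$}
\]
Let $\mathsf{R}_{J,j}$ denote a fine, far, neighbour or Taylor term. By Minkowski's inequality and
(\ref{Young}), the proposition follows once we prove, for each type of term, that
\begin{equation}\label{goal}
\Big(\sum_{J\in\D:\ \ell(J)=2^{i}}\Vert D_{J}\mathsf{R}_{J,j}\Vert_{\omega}^{2}\Big)^{1/2}
\lesssim\B\,\varepsilon_{j}\times
\begin{cases}
i-j&\text{if }j<i,\\
2^{-k(j-i)}&\text{if }j\geq i.
\end{cases}
\end{equation}
We will use repeatedly that the triples $3J$ at a fixed level have bounded overlap. When $j\geq i$
we write $m=j-i$.

\subsection{The fine and far terms}

For the far term, (\ref{goal}) follows at once from Lemma \ref{far lemma}, (\ref{average}) and
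(\ref{level}).

Now let $j<i$. The same three results, with $I=J$, bound the contribution of
$T_{\sigma}(\one_{(5J)^{c}}f_{j})$ by $C\B\varepsilon_{j}$. The remaining function $\one_{5J}f_{j}$ is
a sum of disjointly supported atoms of side $2^{j}$. If $x\notin3I$ and $y\in I$, then
$|x-y|\geq2^{j}$. So on $3J$,
\[
|T_{\sigma}(\one_{5J}f_{j})|\lesssim\sum_{\ell(I)=2^{j}}|a_{I}|\one_{3I}|T_{\sigma}\eta_{I}|
+\sum_{l:\ 2^{j}\leq2^{l}\leq8\sqrt{n}\,2^{i}}\mathrm{A}_{2^{l}}f_{j}.
\]
The right side does not depend on $J$. By Lemma \ref{WB lemma} and (\ref{average}), its
$L^{2}(\omega)$ norm is at most $C(i-j)\B\varepsilon_{j}$, as required.

\subsection{The neighbour terms}

Both neighbour terms have the form $T_{\sigma}(\one_{7I}h)$, where $h\in C^{M-1}$ vanishes on $I$ and
$|\nabla^{M}h|\lesssim a_{I}^{\ast}\ell(I)^{-M}$ almost everywhere on $7I$. Therefore
\begin{equation}\label{vanishing}
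|\nabla^{l}h(y)|\lesssim a_{I}^{\ast}\ell(I)^{-M}\operatorname{dist}(y,I)^{M-l},
\qquad y\in7I,\ 0\leq l\leq k.
\end{equation}
Let $\chi_{J}$ be a smooth cutoff at scale $\ell(J)$ that equals $1$ on $5J$ and is supported inside
$7J\subset7I$. By (\ref{vanishing}), $\chi_{J}h$ is $Ca_{I}^{\ast}2^{-mM}$ times a bump on $7J$. Lemma
\ref{WB lemma} then gives
\[
\Vert D_{J}T_{\sigma}(\chi_{J}h)\Vert_{\omega}\lesssim2^{-mM}\B\,a_{I}^{\ast}\sqrt{|J|_{\sigma}}.
\]

Next put $U=T_{\sigma}(\one_{7I}(1-\chi_{J})h)$. For $x\in3J$ and $y\notin5J$ we have
$\operatorname{dist}(y,I)\leq\operatorname{dist}(y,J)\lesssim|x-y|$. Since $M=n+k$, the vanishing of
$h$ cancels the singularity of the kernel. Indeed, for $x\in3J$ and $0\leq l\leq k$,
\begin{equation}\label{smooth bound}
|\nabla^{l}U(x)|\lesssim\frac{a_{I}^{\ast}}{\ell(I)^{M}}\int_{7I}|x-y|^{M+\alpha-n-l}d\sigma(y)
\lesssim a_{I}^{\ast}|I|_{\sigma}\,\ell(I)^{\alpha-n-l}.
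\end{equation}
Use (\ref{Taylor}), or the case $l=0$ if $\ell(J)=L$, to obtain
\begin{equation}\label{smooth osc}
\Vert D_{J}U\Vert_{\omega}\lesssim2^{-mk}a_{I}^{\ast}|I|_{\sigma}\ell(I)^{\alpha-n}\sqrt{|3J|_{\omega}}.
\end{equation}
Squaring these two bounds and summing over the cubes $J\subset I$ of side $2^{i}$ gives at most a
constant times
\[
2^{-2mk}(a_{I}^{\ast})^{2}\Big(\B^{2}|I|_{\sigma}
+\frac{|I|_{\sigma}^{2}|3I|_{\omega}}{\ell(I)^{2(n-\alpha)}}\Big)
\lesssim2^{-2mk}\B^{2}(a_{I}^{\ast})^{2}|I|_{\sigma}.
\]
Summing in $I$ with (\ref{level}) proves (\ref{goal}).

\subsection{The Taylor term}

On $2^{l}I$ we have $|p_{I}|\lesssim2^{l(2nM+k)}$, and also $|2^{l}I|_{\sigma}\leq2^{l\theta}|I|_{\sigma}$.
By (\ref{kernel}) and the choice of $\kappa$ in (\ref{parameters}),
\[
\sup_{3I}\big|\nabla^{\kappa}T_{\sigma}(\one_{(7I)^{c}}p_{I})\big|
\lesssim\sum_{l\geq0}2^{l(2nM+k+\theta)}|I|_{\sigma}\big(2^{l}\ell(I)\big)^{\alpha-n-\kappa}
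\lesssim|I|_{\sigma}\ell(I)^{\alpha-n-\kappa}.
\]
Hence the Taylor term obeys the final bound in (\ref{smooth bound}) on all of $3I$. It therefore
satisfies (\ref{smooth osc}), and we sum as before. This completes the proof of Proposition
\ref{reduction}.

\section{The Hardy form}

The next lemma is the theorem of Culiuc and Treil \cite{CuTr} in dual form, and the proof is a version
of theirs. We include it because our quadratic forms may be degenerate.

\begin{lemma}\label{Hardy}
Let $Q_{0}$ be admissible, and let $e_{I}\in V$, $I\in\D(Q_{0})$, vanish for all but finitely many
$I$. Suppose that
\[
\sum_{I\in\D(Q)}\E_{I}(e_{I},u)^{2}\leq\E_{Q}(u),\qquad Q\in\D(Q_{0}),\ u\in V.
\]
Then for all real numbers $c_{I}$,
\[
\sum_{J\in\D(Q_{0})}w_{J}\Big(\sum_{I\supset J}c_{I}e_{I}\Big)\leq C_{r}\sum_{I}c_{I}^{2},
\qquad r=\dim V.
\]
\end{lemma}

\begin{proof}
Let $g_{J}\in V$ be a finitely supported family, and put $G_{I}(u)=\sum_{J\in\D(I)}w_{J}(u,g_{J})$. Then
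\[
\sum_{J}w_{J}\Big(\sum_{I\supset J}c_{I}e_{I},g_{J}\Big)=\sum_{I}c_{I}G_{I}(e_{I}).
\]
So by duality it suffices to prove $\sum_{I}G_{I}(e_{I})^{2}\leq C_{r}\sum_{J}w_{J}(g_{J})$.

Put $\mathcal{M}_{I}(u)=\sum_{I^{\prime}\in\D(I)}\E_{I^{\prime}}(e_{I^{\prime}},u)^{2}$, so that
$0\leq\mathcal{M}_{I}\leq\E_{I}$. For $0<t\leq1$ define
\[
\Phi_{I}(u)=2G_{I}(u)-\E_{I}(u)-t\mathcal{M}_{I}(u).
\]
The quotient of $V$ by the null space of $\E_{I}$ is a Hilbert space with inner product $\E_{I}$, and
both $G_{I}$ and $\mathcal{M}_{I}$ descend to it. There we can write $G_{I}=\E_{I}(z_{I},\cdot)$ and
$\mathcal{M}_{I}(u)=\E_{I}(Z_{I}u,u)$, with $Z_{I}$ self-adjoint and $0\leq Z_{I}\leq1$. The maximum
$m_{I}\geq0$ of $\Phi_{I}$ is attained at $u_{I}(t)=(1+tZ_{I})^{-1}z_{I}$, and $m_{I}=0$ for all
sufficiently small $I$.

With $I^{\prime}$ running over the children of $I$,
\[
\Phi_{I}(u)+t\,\E_{I}(e_{I},u)^{2}=\sum_{I^{\prime}}\Phi_{I^{\prime}}(u)+2w_{I}(u,g_{I})-w_{I}(u)
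\leq\sum_{I^{\prime}}m_{I^{\prime}}+w_{I}(g_{I}).
\]
Take $u$ to be a representative of $u_{I}(t)$, and sum in $I$. The maxima telescope, leaving
\begin{equation}\label{perturbed}
t\sum_{I}\E_{I}(e_{I},u_{I}(t))^{2}\leq\sum_{J}w_{J}(g_{J}).
\end{equation}

By Cramer's rule, $t\mapsto\det(1+tZ_{I})\,\E_{I}(e_{I},u_{I}(t))$ is a polynomial of degree less than
$r$. Its value at $t=0$ is $G_{I}(e_{I})$, and the determinant lies in $[1,2^{r}]$ for $0\leq t\leq1$.
Lagrange interpolation therefore gives
\[
G_{I}(e_{I})^{2}\leq C_{r}\sum_{l=1}^{r}\E_{I}\big(e_{I},u_{I}(l/r)\big)^{2}.
\]
Now sum in $I$ and apply (\ref{perturbed}) with $t=l/r$.
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{grids}), $\ell(Q)^{-2s}\Vert D_{Q}v\Vert_{\omega}^{2}\leq\E_{Q}(v)\lesssim\Vert v\Vert_{W^{s}(\omega)}^{2}$
for every admissible $Q$. Cauchy-Schwarz then gives $\mathfrak{T}\lesssim\mathfrak{N}$, and Lemma
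\ref{synthesis} gives $\WBP\lesssim\mathfrak{N}$. Both (\ref{first line}) and (\ref{second line})
will thus follow from
\begin{equation}\label{chain}
\mathfrak{C}\lesssim\mathfrak{T}+\B\qquad\text{and}\qquad\mathfrak{N}\lesssim\mathfrak{C}+\B.
\end{equation}

Fix an admissible cube $Q$ and $u\in V$. Let $f=\sum_{I\in\D(Q)}a_{I}\eta_{I}$ be a finite sum. It is
$C^{k}$ and supported in $\overline{Q}$, so it may be used in (\ref{test}). Interchanging sums,
\[
\sum_{I}a_{I}\E_{I}(T_{\sigma}\eta_{I},u)
=\sum_{J\in\D(Q)}w_{J}\Big(\sum_{I\supset J}a_{I}T_{\sigma}\eta_{I},u\Big).
\]
By (\ref{red 1}) and Cauchy-Schwarz, this differs from $\E_{Q}(T_{\sigma}f,u)$ by at most
$C\B\Vert a\Vert\sqrt{\E_{Q}(u)}$. So by (\ref{test}) and Lemma \ref{synthesis}, it is at most
$C(\mathfrak{T}+\B)\Vert a\Vert\sqrt{\E_{Q}(u)}$ in absolute value. The supremum over
$\Vert a\Vert\leq1$ gives the first inequality in (\ref{chain}).

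The same argument with (\ref{red 2}) lets us replace $T_{\sigma}\eta_{I}$ by $v_{I}$ in
(\ref{Carleson}):
\[
\sum_{I\in\D(Q)}\frac{\ell(I)^{2s}}{|I|_{\sigma}}\E_{I}(v_{I},u)^{2}\lesssim(\mathfrak{C}+\B)^{2}\E_{Q}(u).
\]
Now let $f$ be any atomic sum. In each cube $Q_{0}$ of its top level, apply Lemma \ref{Hardy} to a
suitable constant multiple of the vectors $\ell(I)^{s}|I|_{\sigma}^{-1/2}v_{I}$, keeping only the
levels that occur in $f$. Since $\dim V\leq2\dim\Pol_{\kappa}$, summing in $Q_{0}$ gives
\[
\sum_{J\in\D}w_{J}\Big(\sum_{I\supset J}a_{I}v_{I}\Big)\lesssim(\mathfrak{C}+\B)^{2}\Vert a\Vert^{2}.
\]
Together with Proposition \ref{reduction} and (\ref{grids}), this yields
$\Vert T_{\sigma}f\Vert_{W^{s}(\omega)}\lesssim(\mathfrak{C}+\B)\Vert a\Vert$, uniformly in the grid.

Finally, let $f\in L^{2}(\sigma)$ have finite $W^{s}(\sigma)$ norm. Lemma \ref{analysis} and
Minkowski's inequality give
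\[
\Vert T_{\sigma}S_{j_{0}}\Vert_{W^{s}(\omega)}\lesssim(\mathfrak{C}+\B)
\big(\Vert f\Vert_{W^{s}(\sigma)}+2^{-j_{1}s}\Vert f\Vert_{L^{2}(\sigma)}\big).
\]
If $L<\infty$, take $2^{j_{1}}=L$ and use (\ref{grids}). If $L=\infty$, let $j_{1}\rightarrow\infty$.
Either way the last term can be dropped. Because the kernel is truncated,
$T_{\sigma}S_{j_{0}}\rightarrow T_{\sigma}f$ locally uniformly as $j_{0}\rightarrow-\infty$. Fatou's
lemma now gives the second inequality in (\ref{chain}).
\end{proof}

Corollary \ref{doubling} follows from Theorem \ref{main} and the next lemma, which adapts the usual
argument for the necessity of the Muckenhoupt condition, see \cite[Chapter V]{Ste}.

\begin{lemma}
If $\sigma$ and $\omega$ are doubling and (\ref{elliptic}) holds, then
$\sqrt{A_{2}^{\alpha}}\lesssim\WBP$, where $\WBP$ is the supremum over all truncations.
\end{lemma}

\begin{proof}
By doubling it suffices to consider admissible cubes $Q$ with $\ell(Q)\leq L/(4\sqrt{n})$. Let $y_{0}$
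be the center of $Q$, and put $r=\ell(Q)/\Lambda$, where $\Lambda\geq4$ will be chosen. By
(\ref{kernel}) and (\ref{elliptic}) there is $0<\varepsilon<\frac14$, independent of $\Lambda$, such
that $K$ has one sign and $|K|\geq\frac{c}{2}r^{\alpha-n}$ on $B^{\prime}\times B$, where
\[
B=B(y_{0},\varepsilon r),\qquad B^{\prime}=B(y_{0}-r\mathbf{u}_{0},\varepsilon r).
\]
Let $\varphi\geq0$ be a standard cutoff supported in $B$ and equal to $1$ on $\frac12B$. Put
$\beta=r^{\alpha-n}\int\varphi\,d\sigma$. Choose a truncation that leaves $K$ unchanged for
$\frac{r}{2}\leq|x-y|\leq2\sqrt{n}\,\ell(Q)$. Then $|T_{\sigma}\varphi|\geq\frac{c}{2}\beta$ on
$B^{\prime}$, while $|T_{\sigma}\varphi|\lesssim\Lambda^{\alpha-n}\beta$ on $3Q\setminus Q$.

Let $P$ be the polynomial $T_{\sigma}\varphi-D_{Q}T_{\sigma}\varphi$. Apply (\ref{Remez}), for
$\omega$, to a cube of side $\ell(Q)$ in $3Q\setminus Q$. This gives
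\[
\sup_{3Q}|P|\leq C\Lambda^{\alpha-n}\beta+C|Q|_{\omega}^{-1/2}\Vert D_{Q}T_{\sigma}\varphi\Vert_{\omega},
\]
with $C$ independent of $\Lambda$. On the other hand,
$\frac{c}{2}\beta\leq\sup_{3Q}|P|+|B^{\prime}|_{\omega}^{-1/2}\Vert D_{Q}T_{\sigma}\varphi\Vert_{\omega}$.
Fix $\Lambda$ with $C\Lambda^{\alpha-n}\leq\frac{c}{4}$. Then $\varphi$ is a fixed multiple of a bump
on $Q$, and doubling gives
\[
\ell(Q)^{\alpha-n}|Q|_{\sigma}\approx\beta\lesssim\WBP\sqrt{|Q|_{\sigma}/|Q|_{\omega}}.\qedhere
\]
\end{proof}

\section{A counterexample to cube testing}

We prove Theorem \ref{failure}. Here $k=1$, and for Lebesgue measure
$\osc(f,Q)^{2}=\frac{1}{2|Q|}\iint_{Q\times Q}|f(x)-f(y)|^{2}dxdy$. Summing over triples of dyadic
intervals, we see that if $\mu$ has a density with values in $[1,2]$, then for $f\in L^{2}$,
\[
\Vert f\Vert_{W^{s}(\mu)}^{2}\approx[f]^{2}\equiv\iint\frac{|f(x)-f(y)|^{2}}{|x-y|^{1+2s}}dxdy
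=c_{s}\int|\xi|^{2s}|\widehat{f}(\xi)|^{2}d\xi.
\]
The multipliers of the truncated Hilbert transforms are uniformly bounded, and converge pointwise to
a multiple of $\operatorname{sgn}\xi$. Hence the supremum of $\Vert T_{\sigma}f\Vert_{W^{s}(\omega)}$
over truncations is comparable to $[wf]$. We also use the uniform $L^{p}$ bounds for these
truncations, and the Sobolev inequality $\Vert f\Vert_{L^{q}}\lesssim[f]$ with $\frac1q=\frac12-s$.

\subsection{The weight}

Put $d=1-2s$, and define $\lambda<\frac12$ by $\lambda^{d}=\frac12$. Let $\mathcal{C}_{j}$ be the
$j^{th}$ generation of the symmetric Cantor construction in $[0,1]$ with ratio $\lambda$. It consists
of $2^{j}$ intervals of length $\lambda^{j}$. Fix a smooth function $0\leq\zeta\leq1$, not identically
zero and supported in $(0,1)$, and let $\zeta_{I}$ be its rescaling to $I$. Define
\[
g_{N}=\sum_{I\in\mathcal{C}_{N}}\zeta_{I},\qquad w(x)=1+\sum_{N\geq1}g_{N}(x-4^{N}).
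\]
Integrating only over the squares $I\times I$ shows that $[g_{N}]^{2}\gtrsim2^{N}\lambda^{Nd}=1$.

\subsection{Failure of the norm inequality}

Let $F_{j}$ be the sum over $I\in\mathcal{C}_{j}$ of standard cutoffs that equal $1$ on $I$ and are
supported in $(2-2\lambda)I$. These supports are disjoint, and $(2\lambda)^{j}=\lambda^{2sj}$. So
\[
\Vert F_{j}(\cdot+t)-F_{j}\Vert_{L^{2}}\lesssim|t|^{s}\,\Psi(|t|/\lambda^{j}),\qquad
\Psi(x)\equiv\min(x^{1-s},x^{-s}).
\]
The sum $\sum_{j=1}^{N}\Psi(|t|/\lambda^{j})$ is bounded uniformly in $t$ and $N$, and its integral
against $dt/|t|$ is $O(N)$. Hence $f_{N}\equiv\frac1N\sum_{j=1}^{N}F_{j}$ satisfies
$[f_{N}]^{2}\lesssim\frac1N$.

Now $f_{N}$ is supported in $[-1,2]$, and equals $1$ on the support of $g_{N}$. Therefore
\[
\big[w\,f_{N}(\cdot-4^{N})\big]=[f_{N}+g_{N}]\geq[g_{N}]-[f_{N}]\gtrsim1
\]
for large $N$. Since $[f_{N}]\rightarrow0$, inequality (\ref{strong}) fails.

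\subsection{The testing conditions}

Let $Q$ and $\varphi$ be as in (1). Suppose $h$ has total variation $O(1)$ and is supported in an
interval of length $\rho$. Then $\Vert h(\cdot+t)-h\Vert_{L^{2}}^{2}\lesssim\min(|t|,\rho)$, and so
$[h]^{2}\lesssim\rho^{d}$ because $s<\frac12$. Also, $[\sum h_{I}]^{2}\leq2\sum[h_{I}]^{2}$ for
disjointly supported functions $h_{I}$. Thus
\[
[w\varphi]^{2}\lesssim|Q|^{d}+\sum_{N\geq1}\ \sum_{I\in\mathcal{C}_{N}}|(I+4^{N})\cap Q|^{d}.
\]

The inner sum is always at most $1$, and it is also $O(|Q|^{d})$. The latter is clear if
$|Q|\leq\lambda^{N}$ or $|Q|>1$. If $\lambda^{j+1}<|Q|\leq\lambda^{j}$ with $0\leq j<N$, then $Q-4^{N}$
meets at most three intervals of $\mathcal{C}_{j}$, and the inner sum is at most
$3\cdot2^{-j}\lesssim|Q|^{d}$. The number of $N$ that contribute is at most $1$ if $|Q|\leq1$, and is
$O(1+\log|Q|)$ otherwise. We conclude that $[w\varphi]^{2}\lesssim|Q|^{d}$, which is the first bound
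in (1). The second follows from H\"{o}lder's inequality:
\[
|\langle T_{\omega}^{\ast}\varphi,f\rangle_{\sigma}|\lesssim\Vert\varphi\Vert_{L^{q^{\prime}}}\Vert f\Vert_{L^{q}}
\lesssim|Q|^{\frac12+s}[f].
\]

It remains to check (2). If $f$ is supported in $\overline{Q}$, then
$\Vert T_{\sigma}f\Vert_{L^{2}}\lesssim\Vert f\Vert_{L^{2}}\lesssim|Q|^{s}[f]$. If $u\in\Pol_{\kappa}$,
then $\sup_{3Q}|u^{\prime}|\lesssim|Q|^{-3/2}\Vert D_{Q}u\Vert_{L^{2}}$. So by (\ref{Taylor}), the sum of
$\Vert D_{J}u\Vert_{L^{2}}^{2}$ over $J\in\D(Q)$ of length $2^{-m}|Q|$ is
$O(2^{-2m}\Vert D_{Q}u\Vert_{L^{2}}^{2})$. Cauchy-Schwarz at each level now gives
\[
|\E_{Q}(T_{\sigma}f,u)|\lesssim\sum_{m\geq0}2^{m(2s-1)}|Q|^{-2s}\Vert T_{\sigma}f\Vert_{L^{2}}
\Vert D_{Q}u\Vert_{L^{2}}\lesssim[f]\sqrt{\E_{Q}(u)}.
\]
This completes the proof of Theorem \ref{failure}.

\end{document}
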